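\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmS}{Theorem S}
\newtheorem*{lemS}{Lemma S}
\newtheorem*{thmBW}{Theorem BW}
\newtheorem*{thmP}{Theorem P}
\newtheorem*{lemR}{Lemma R}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\F{{\mathbb F}}
\def\M{{\mathfrak M}}
\def\NN{{\mathfrak N}}
\def\nn{{\mathfrak n}}
\def\hh{{\mathfrak h}}
\def\PP{{\mathcal P}}
\def\RR{{\mathcal R}}
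\def\bg{{\bf g}}
\def\bv{{\bf v}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}

\title{Mixing operator groups and nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shkarin proved that every space from a class $\M$, which contains all separable infinite dimensional Banach spaces, carries a mixing uniformly continuous operator group parametrized by $\R^k$. We determine all locally compact groups that can replace $\R^k$ in this theorem, and for each of them we obtain mixing of all orders. They include the simply connected nilpotent Lie groups, the finitely generated nilpotent groups and some non-solvable groups. A locally compact group outside our class has no mixing strongly continuous representation on the Argyros--Haydon space.
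\end{abstract}

{\small
\noindent{\bf MSC:} \ 47A16, 22D12, 22E25, 47D03

\noindent{\bf Keywords:} \ Hypercyclic operators; mixing of all orders; nilpotent groups; scalar-plus-compact operators}

\section{Introduction}

We write $\K$ for the scalar field, $\R$ or $\C$, and $\N=\{1,2,\dots\}$. Topologies are Hausdorff, and simply connected groups are understood to be connected. For a topological vector space $X$, we denote by $L(X)$ the algebra of its continuous linear operators, by $X'$ its dual and by $T'$ the dual of $T\in L(X)$. A continuous map is {\it proper} if preimages of compact sets are compact.

Let $G$ be a locally compact group with identity $1$. We write $g_k\to\infty$ if the sequence $g_k$ eventually leaves every compact subset of $G$. An {\it operator group} on $X$ is a family $\{T_g\}_{g\in G}$ in $L(X)$ with $T_1=I$ and $T_{gh}=T_gT_h$. It is {\it strongly continuous} if all maps $g\mapsto T_gx$ are continuous. It is {\it uniformly continuous} if for some neighborhood $U$ of zero and every $h\in G$ we have $T_gx\to T_hx$ uniformly in $x\in U$ as $g\to h$. On a Banach space this is continuity in the operator norm. We call $\{T_g\}_{g\in G}$
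\begin{itemize}\itemsep=0pt
\item {\it mixing} if for all non-empty open $U,V\subseteq X$ we have $T_g(U)\cap V\neq\varnothing$ for every $g$ outside a compact set;
\item {\it mixing of all orders} if for all $r\in\N$ and all non-empty open $U_1,\dots,U_r\subseteq X$ there is a compact $C\subseteq G$ such that $\bigcap_i T_{g_i}^{-1}(U_i)\neq\varnothing$ whenever $g_ig_j^{-1}\notin C$ for $i\neq j$;
\item {\it hereditarily hypercyclic of all orders} if for all $r\in\N$ and all sequences $g_{1,k},\dots,g_{r,k}$ with $g_{i,k}\to\infty$ and $g_{i,k}g_{j,k}^{-1}\to\infty$ for $i\neq j$, there is $x\in X$ such that $\{(T_{g_{1,k}}x,\dots,T_{g_{r,k}}x):k\in\N\}$ is dense in $X^r$.
\end{itemize}
The case $r=1$ of the last property is the usual {\it hereditary hypercyclicity}. Mixing of all orders is strictly stronger than mixing: there is a mixing Hilbert space operator $T$ for which $(T,T^2)$ is not disjoint mixing \cite{bmps}.

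Hypercyclic operators were constructed on all separable infinite dimensional Banach spaces by Ansari \cite{ans} and Bernal-Gonz\'alez \cite{ber}, and on all such Fr\'echet spaces by Bonet and Peris \cite{bp}. Berm\'udez, Bonilla, Conejero and Peris \cite{bbcp} obtained mixing holomorphic semigroups on complex Banach spaces. Shkarin \cite{shk} passed to several parameters and to the following class of spaces.

\begin{definition}[\cite{shk}]\label{dM}
A topological vector space $X$ is in $\M$ if $X'$ contains an infinite linearly independent equicontinuous set, and some dense linear subspace of $X$ has a stronger vector topology which is separable, metrizable and complete.
\end{definition}

This class contains every separable infinite dimensional Fr\'echet space not isomorphic to $\omega=\K^\N$, as well as many spaces which are not metrizable or not locally convex.

\begin{thmS}[{\cite[Theorem 1.4]{shk}}]
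Every $X\in\M$ carries, for each $k\in\N$, a mixing, hereditarily hypercyclic, uniformly continuous operator group $\{T_t\}_{t\in\K^k}$ whose coefficients $t\mapsto f(T_tx)$, $x\in X$, $f\in X'$, are analytic.
\end{thmS}

The closest later work known to us is by B\`es, Martin, Peris and Shkarin \cite{bmps}. They found disjoint mixing tuples of commuting operators on all separable infinite dimensional Fr\'echet spaces, and disjoint mixing tuples of one-parameter semigroups on the Banach ones. In all these results the parameters commute. Glasner and Weiss \cite{gw} constructed hypercyclic representations of very general groups, but on Hilbert space. We ask which groups act in a mixing way on {\it every} space. The answer is the following class.

\begin{definition}\label{dN}
A {\it tower} is a sequence $N_1\subseteq N_2\subseteq\cdots$ of simply connected nilpotent Lie groups, each a closed subgroup of the next one (equality is allowed). A locally compact group $G$ is in $\NN$ if there are a tower and a homomorphism $\theta:G\to\bigcup_n N_n$ such that for each $n$ the subgroup $G_n=\theta^{-1}(N_n)$ is open and $\theta:G_n\to N_n$ is continuous and proper.
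\end{definition}

\subsection{Results}

\begin{theorem}\label{main}
Let $X\in\M$ and $G\in\NN$. Then $X$ carries a uniformly continuous operator group $\{T_g\}_{g\in G}$ which is mixing of all orders and hereditarily hypercyclic of all orders. If $X$ is a Banach space, the operators $T_g-I$ are nuclear. If $G$ is a Lie group, the functions $g\mapsto f(T_gx)$ are real-analytic for all $x\in X$ and $f\in X'$. If $\K=\C$ and $G$ is a simply connected nilpotent complex Lie group, these functions can be made holomorphic.
\end{theorem}

For $G=\K^k$ we recover Theorem~S, with its conclusion strengthened to all orders. The next proposition makes $\NN$ explicit in the main cases.

\begin{proposition}\label{class}
Let $G$ be a locally compact group.
\begin{itemize}\itemsep=0pt
\item[\rm(1)] If $G$ is compactly generated, then $G\in\NN$ if and only if $G/K$ is isomorphic to a closed subgroup of a simply connected nilpotent Lie group for some compact normal subgroup $K$.
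\item[\rm(2)] If $G$ is connected, then $G\in\NN$ if and only if $G/K$ is a simply connected nilpotent Lie group for some compact normal subgroup $K$.
\item[\rm(3)] If $G$ is discrete and finitely generated, then $G\in\NN$ if and only if $G/K$ is nilpotent for some finite normal subgroup $K$.
\item[\rm(4)] If $G$ is discrete, abelian and torsion-free, then $G\in\NN$ if and only if $G$ is free abelian of at most countable rank.
\end{itemize}
\end{proposition}

The idea behind Theorem~\ref{main} is this. The commuting shifts used in \cite{shk} may be viewed as partial derivatives acting on polynomials, and their exponentials as translations. This point of view is familiar from Chan and Shapiro \cite{cs} and from \cite{bmps}. We let a nilpotent group act by translations on its own polynomials. An explicit product formula gives polynomials of bounded degree with prescribed behavior near several distant points. An inductive choice of a basis then makes the action of a whole tower nuclear and keeps the mixing uniform along the tower. The final transfer from $\ell_1$ to $X$ follows \cite{shk}.

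In the other direction, the class $\NN$ cannot be enlarged.

\begin{theorem}\label{conv}
Let $X$ be an infinite dimensional Banach space with separable dual and let $G$ be a locally compact group. Suppose that $\{T_g\}_{g\in G}$ is a mixing strongly continuous operator group on $X$ and that each $T_g$ is the sum of a scalar operator and a compact operator. Then $G\in\NN$.
\end{theorem}

Argyros and Haydon \cite{ah} constructed a real Banach space with dual isomorphic to $\ell_1$ on which every operator is scalar plus compact. We denote this space, or its complexification if $\K=\C$, by $X_{\rm AH}$. It belongs to $\M$, and Theorem~\ref{conv} applies to every mixing strongly continuous operator group on it. So the two theorems give the following classification. The use of spaces with few operators as obstructions in linear dynamics is due to Bonet, Mart\'\i nez-Gim\'enez and Peris \cite{bmp}.

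\begin{corollary}\label{cor}
For a locally compact group $G$, each of these conditions implies the others$:$
\begin{itemize}\itemsep=0pt
\item[\rm(1)] $G\in\NN;$
\item[\rm(2)] every $X\in\M$ carries a uniformly continuous operator group $\{T_g\}_{g\in G}$ which is mixing of all orders and hereditarily hypercyclic of all orders$;$
\item[\rm(3)] every separable infinite dimensional Banach space carries a mixing strongly continuous operator group $\{T_g\}_{g\in G};$
\item[\rm(4)] $X_{\rm AH}$ carries a mixing strongly continuous operator group $\{T_g\}_{g\in G}$.
\end{itemize}
\end{corollary}

\section{Translations of polynomials}

Lie groups in this section are over a field $\F\in\{\R,\K\}$. The case $\F=\C$ serves only the last assertion of Theorem~\ref{main}, and in that case all groups of the tower coincide. The standard facts on nilpotent Lie groups that we use are in \cite[Chapter~1]{cg}.

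Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\nn$, so that $\exp:\nn\to N$ is an analytic diffeomorphism. Let $\PP(N)$ be the space of functions $p:N\to\K$ such that $p\circ\exp$ is a polynomial in $\F$-linear coordinates on $\nn$. The group $N$ acts on $\PP(N)$ by
$$
(gp)(x)=p(xg).
$$
Take exponential coordinates $x_1,\dots,x_d$ on $N$ adapted to the lower central series. By the Baker--Campbell--Hausdorff formula,
\begin{equation}\label{law}
(xy)_a=x_a+y_a+P_a(x_1,\dots,x_{a-1},y_1,\dots,y_{a-1})
\end{equation}
with polynomials $P_a$. Choose weights $w_1,\dots,w_d\in\N$ one after another so that $w_a$ is {\it strictly} greater than the weighted degree of $P_a$, where both $x_b$ and $y_b$ have weight $w_b$.

Let $\PP_D(N)$ be the finite dimensional space of polynomials of weighted degree at most $D$, with $\PP_{-1}(N)=\{0\}$. By (\ref{law}), $gp-p\in\PP_{D-1}(N)$ for $p\in\PP_D(N)$. Thus $\PP_D(N)$ is $N$-invariant. The derived action $Ap=\frac{d}{dt}(\exp tA)p\big|_{t=0}$ is $\F$-linear in $A\in\nn$ and satisfies
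\begin{equation}\label{lower}
A\PP_D(N)\subseteq\PP_{D-1}(N),\qquad (\exp A)p=\sum_{m\geq0}\frac{A^mp}{m!}.
\end{equation}

\subsection{Interpolation in finite dimensional spaces}

\begin{lemma}\label{far}
For all $D,r\in\N$ there is $D'\geq D$ with the following property. Let $t\leq r$, let $g_{1,k},\dots,g_{t,k}$ be sequences in $N$ with $g_{i,k}g_{j,k}^{-1}\to\infty$ for $i\neq j$, and let $p_1,\dots,p_t\in\PP_D(N)$. Then there are $u_k\in\PP_{D'}(N)$ such that $g_{i,k}u_k\to p_i$ in $\PP_{D'}(N)$ for $1\leq i\leq t$.
\end{lemma}

\begin{proof}
We may assume that $N$ is non-trivial. Put $w=\max_a w_a$ and
$$
m_j=1+D+w(m_1+\dots+m_{j-1})\quad(1\leq j\leq r),\qquad D'=D+w(m_1+\dots+m_r).
$$
By linearity and symmetry, it suffices to treat the case $p_1=\dots=p_{t-1}=0$, $p_t=p$. If $u_k$ solves the problem for the sequences $g_{j,k}g_{t,k}^{-1}$, then $g_{t,k}^{-1}u_k$ solves the original one. So we may assume that $g_{t,k}=1$ and $g_{j,k}\to\infty$ for $j<t$. We need $u_k\to p$ and $g_{j,k}u_k\to0$ for $j<t$. Since $\PP_{D'}(N)$ is finite dimensional, pointwise convergence on $N$ is enough.

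Let $\nu(g)=\max_a|g_a|^{1/w_a}$. Then $\nu(g_{j,k})\to\infty$ for $j<t$. Take $k$ large and drop it from the notation. Renumber $g_1,\dots,g_{t-1}$, in a way depending on $k$, so that the numbers $R_j=\nu(g_j)$ satisfy $1\leq R_1\leq\dots\leq R_{t-1}$. For each $j<t$ pick $a=a(j)$ with $|(g_j)_a|=R_j^{w_a}$ and set
$$
h_j(x)=1-\frac{x_{a(j)}}{(g_j)_{a(j)}},\qquad u=p\prod_{j<t}h_j^{m_j}\in\PP_{D'}(N).
$$
Fix $x\in N$. The implied constants below may depend on $x$, but not on $k$. By (\ref{law}) and the choice of the weights,
$$
(xg_i)_a=(g_i)_a+O(R_i^{w_a-1})\qquad\text{for all $a$ and all $i<t$}.
$$
Hence $p(xg_i)=O(R_i^D)$ and
$$
h_j(xg_i)=\begin{cases}O(R_i^{w})&\text{if }j<i,\\ O(R_i^{-1})&\text{if }j=i,\\ O(1)&\text{if }j>i,\end{cases}
$$
where the last line uses $R_i\leq R_j$. Multiplying these estimates, we get
$$
u(xg_i)=O\bigl(R_i^{D+w(m_1+\dots+m_{i-1})-m_i}\bigr)=O(R_i^{-1})\to0.
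$$
Finally, $h_j(x)=1+O(R_j^{-1})$ for each $j$, and so $u(x)\to p(x)$.
\end{proof}

Now let $M$ be a closed connected subgroup of $N$, with $M=N$ if $\F=\C$. A weak Malcev basis of $\nn$ passing through the Lie algebra of $M$ provides $B_1,\dots,B_l\in\nn$ such that
$$
M\times\F^l\to N,\qquad (m,s)\mapsto m\exp(s_1B_1)\cdots\exp(s_lB_l)
$$
is a polynomial bijection with polynomial inverse \cite[\S1.2]{cg}. Write the inverse as $x\mapsto(\mu(x),s(x))$. Then
\begin{equation}\label{mus}
\mu(1)=1,\qquad \mu(mx)=m\mu(x)\ \ (m\in M),\qquad s(x)=s(y)\iff xy^{-1}\in M.
\end{equation}
For $v\in\PP(M)$ put $(\iota v)(x)=v(\mu(x^{-1})^{-1})$. By (\ref{mus}), the linear map $\iota:\PP(M)\to\PP(N)$ satisfies
\begin{equation}\label{iota}
(\iota v)|_M=v,\qquad \iota(mv)=m(\iota v)\quad\text{for }m\in M.
\end{equation}

\begin{lemma}\label{near}
Let $E\subseteq\PP(M)$ be a finite dimensional $M$-invariant subspace and let $r\in\N$. There is $D\in\N$ with the following property. Suppose that $t\leq r$, that $c_1,\dots,c_t\in N$ and $v_1,\dots,v_t\in E$, and that $v_i=(c_ic_j^{-1})v_j$ whenever $c_ic_j^{-1}\in M$. Then some $p\in\PP_D(N)$ satisfies $(c_ip)|_M=v_i$ for $1\leq i\leq t$.
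\end{lemma}

\begin{proof}
Take $D$ so large that $\PP_D(N)$ contains all products $(v\circ\mu)(L\circ s)$, where $v\in E$ and $L$ is a polynomial on $\F^l$ of degree at most $r$. Choose $Q\subseteq\{1,\dots,t\}$ such that each coset $Mc_i$ contains $c_j$ for exactly one $j\in Q$. The points $s(c_j)$, $j\in Q$, are distinct, so there are polynomials $L_j$ of degree at most $r$ with $L_j(s(c_i))=\delta_{i,j}$ for $i,j\in Q$. Put
$$
p(x)=\sum_{j\in Q}v_j\bigl(\mu(x)\mu(c_j)^{-1}\bigr)L_j(s(x)).
$$
As $E$ is invariant, $p\in\PP_D(N)$. By (\ref{mus}), $p(mc_j)=v_j(m)$ for $m\in M$ and $j\in Q$. For an arbitrary $i$ take $j\in Q$ with $c_ic_j^{-1}\in M$. Then $p(mc_i)=v_j(mc_ic_j^{-1})=v_i(m)$.
\end{proof}

\subsection{The key lemma}

For the rest of the section fix $G\in\NN$, together with $N_n$, $\theta$ and $G_n$ as in Definition~\ref{dN}, and assume that $N_1$ is non-trivial. Fix also positive numbers $\delta_j$, $j\in\N$, and a norm $|\cdot|$ on the union of the Lie algebras $\nn_n$ of $N_n$. We identify $\PP(N_n)$ with a subspace of $\PP(N_{n+1})$ by means of $\iota$. By (\ref{iota}), this respects the actions of $N_n$ and $\nn_n$. For $g\in G_n$ and $v\in\PP(N_n)$ we abbreviate $\theta(g)v$ to $gv$.

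Let $\bg=(g_1,\dots,g_r)\in G^r$ and $S\subseteq G_n$. We call $\bv=(v_1,\dots,v_r)\in\PP(N_n)^r$ {\it $(\bg,S)$-compatible} if
$$
v_i=(g_ig_j^{-1})v_j\quad\text{whenever}\quad g_ig_j^{-1}\in S.
$$
A space with a chosen basis carries the $\ell_1$-norm $\|\cdot\|$ of the coordinates, and $\|\bv\|=\max_i\|v_i\|$.

\begin{lemma}\label{key}
Let $V_n\subseteq\PP(N_n)$ be an $N_n$-invariant subspace with a basis $e_1,\dots,e_{d_n}$. Then there exist a finite dimensional $N_{n+1}$-invariant subspace $V_{n+1}$ of $\PP(N_{n+1})$ strictly containing $V_n$, a basis $e_1,\dots,e_{d_{n+1}}$ of $V_{n+1}$ extending the given one, and a compact set $C_n\subseteq G_n$ such that
\begin{itemize}\itemsep=0pt
\item[\rm(a)] $\|Ae_j\|\leq\delta_j|A|$ for $A\in\nn_n$ and $d_n<j\leq d_{n+1};$
\item[\rm(b)] for $r\leq n$, $\bg\in G^r$ and every $(\bg,C_n)$-compatible $\bv\in V_n^r$, there is a $(\bg,G_{n+1})$-compatible $\bv'\in V_{n+1}^r$ with $\|\bv'-\bv\|\leq2^{-n}\|\bv\|$.
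\end{itemize}
\end{lemma}

\begin{proof}
Write $M=N_n$ and $N=N_{n+1}$. Take $D$ from Lemma~\ref{near} for $E=V_n$ and $r=n$, and increase it so that $\PP_D(N)$ strictly contains $V_n$. Take $D'$ from Lemma~\ref{far} for this $D$ and $r=n$. Put
$$
V_{n+1}=\PP_{D'}(N),\qquad W=\{u\in V_{n+1}:u|_M=0\}.
$$
The space $W$ is $M$-invariant, and $W\cap V_n=\{0\}$ by (\ref{iota}).

By (\ref{lower}), $\nn_n$ lowers the weighted degree. Hence $W$ has a basis $e_j$, $d_n<j\leq d'$, with $\nn_ne_j\subseteq\spann\{e_i:d_n<i<j\}$. For the same reason, $e_1,\dots,e_{d'}$ can be completed to a basis of $V_{n+1}$ by vectors $e_j$ with $\nn_ne_j\subseteq\spann\{e_i:i<j\}$. Multiplying the new vectors by small positive numbers, in increasing order of $j$, we obtain (a).

For $k\in\N$, modify this basis by multiplying its vectors lying in $W$ by $k$, and denote the resulting norm by $\|\cdot\|_{(k)}$. Then $\|\cdot\|_{(k)}\leq\|\cdot\|_{(1)}$, with equality on $V_n$, and
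\begin{equation}\label{small}
\|u\|_{(k)}=k^{-1}\|u\|_{(1)}\qquad\text{for }u\in W.
\end{equation}
Since $W$ is $\nn_n$-invariant, each modified basis still satisfies (a). As $\theta:G_n\to M$ is proper, there are compact sets $K_1\subseteq K_2\subseteq\cdots$ in $G_n$ such that every compact subset of $G_n$ lies in one of them. We claim that for some $k$, (b) holds with the norm $\|\cdot\|_{(k)}$ and $C_n=K_k$.

Compatibility involves only the elements $g_ig_j^{-1}$ and links only those indices for which the $g_i$ lie in the same right coset of $G_{n+1}$. We can treat these cosets separately and translate each to $G_{n+1}$. So it suffices to consider $\bg\in G_{n+1}^r$ and $\|\bv\|=1$, and to find $u\in V_{n+1}$ with
\begin{equation}\label{goal}
\|g_iu-v_i\|_{(k)}\leq2^{-n}\qquad(1\leq i\leq r).
\end{equation}
Indeed, we can then take $v_i'=g_iu$.

Suppose that for every $k$ there are $\bg_k$ and a $(\bg_k,K_k)$-compatible $\bv_k$ of this kind for which (\ref{goal}) has no solution. Along a subsequence, $r$ is constant, $\bv_k\to\bv\in V_n^r$, and for all $i,j$ the sequence $\theta(g_{i,k}g_{j,k}^{-1})$ either tends to infinity in $N$ or converges to some $c_{ij}\in N$. Write $i\sim j$ in the second case. This is an equivalence relation.

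We first check that
\begin{equation}\label{comp}
v_i=c_{ij}v_j\qquad\text{if $i\sim j$ and $c_{ij}\in M$}.
\end{equation}
The set $G_{n+1}\setminus G_n$ is closed in $G_{n+1}$ and $\theta:G_{n+1}\to N$ is proper. So $\theta(G_{n+1}\setminus G_n)$ is a closed subset of $N$, and it misses $M$. Hence $g_{i,k}g_{j,k}^{-1}\in G_n$ for large $k$. By properness these elements stay in a compact subset of $G_n$, and so belong to $K_k$ for large $k$. Then $v_{i,k}=(g_{i,k}g_{j,k}^{-1})v_{j,k}$, and (\ref{comp}) follows in the limit.

Choose a representative $\alpha$ in each equivalence class. For $i,j\sim\alpha$ we have $c_{i\alpha}c_{j\alpha}^{-1}=c_{ij}$. By (\ref{comp}) and Lemma~\ref{near}, there is $p_\alpha\in\PP_D(N)$ such that
$$
c_{i\alpha}p_\alpha-v_i\in W\qquad\text{for all }i\sim\alpha.
$$
Lemma~\ref{far} gives $u_k\in V_{n+1}$ with $g_{\alpha,k}u_k\to p_\alpha$ for every representative $\alpha$. Therefore $g_{i,k}u_k\to c_{i\alpha}p_\alpha$ for $i\sim\alpha$. Using (\ref{small}), we get
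$$
\|g_{i,k}u_k-v_{i,k}\|_{(k)}\leq\|g_{i,k}u_k-c_{i\alpha}p_\alpha\|_{(1)}+\frac1k\|c_{i\alpha}p_\alpha-v_i\|_{(1)}+\|v_i-v_{i,k}\|_{(1)}\to0.
$$
Thus $u_k$ solves (\ref{goal}) for large $k$, contrary to our assumption.
\end{proof}

\subsection{A mixing action on finitely supported sequences}

Start with $V_1=\{0\}$ and apply Lemma~\ref{key} repeatedly. The space $V=\bigcup_nV_n$ has the basis $\{e_j\}_{j\in\N}$, and we identify it with the space of finitely supported sequences in $\ell_1$. The group $N_n$ and the algebra $\nn_n$ act consistently on all $V_m$ with $m\geq n$. Hence $\bigcup_nN_n$, $\bigcup_n\nn_n$ and $G$ act on $V$.

\begin{proposition}\label{model}
These actions have the following properties.
\begin{itemize}\itemsep=0pt
\item[\rm(a)] For each $n$ there is $b_n>0$ such that $\|Ae_j\|\leq b_n\delta_j|A|$ for all $A\in\nn_n$ and $j\in\N$.
\item[\rm(b)] For $\bv\in V^r$ and $\epsilon>0$ there is a compact $C\subseteq G$ such that, whenever $\bg\in G^r$ and $g_ig_j^{-1}\notin C$ for $i\neq j$, some $u\in V$ satisfies $\|g_iu-v_i\|<\epsilon$ for all $i$.
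\end{itemize}
\end{proposition}

\begin{proof}
Since $\nn_n\subseteq\nn_m$ for $m\geq n$, Lemma~\ref{key}(a) gives the inequality in (a) with constant $1$ for all $j>d_n$. The finitely many remaining $j$ are absorbed in $b_n$.

For (b), take $m\geq r$ so large that $\bv\in V_m^r$ and $\bigl(\prod_{n\geq m}(1+2^{-n})-1\bigr)\|\bv\|<\epsilon$. Put $C=C_m$. If $g_ig_j^{-1}\notin C$ for $i\neq j$, then $\bv$ is trivially $(\bg,C_m)$-compatible. A $(\bg,G_{n+1})$-compatible tuple is $(\bg,C_{n+1})$-compatible, so we may apply Lemma~\ref{key}(b) for $n=m,m+1,\dots$ in turn. We stop when $G_{n+1}$ contains all the $g_i$. The resulting tuple $\bv'$ satisfies $\|\bv'-\bv\|<\epsilon$ and $v_i'=g_ig_1^{-1}v_1'$ for all $i$. Take $u=g_1^{-1}v_1'$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

All we need about $\M$ is the following restatement of Lemmas~3.2 and~3.6 of \cite{shk}. In the terminology of that paper, $\{Je_j\}$ is an $\ell_1$-sequence with dense span.

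\begin{lemS}
For $X\in\M$ there are a continuous linear map $J:\ell_1\to X$ with dense range, a continuous seminorm $q$ on $X$ and functionals $f_j\in X'$ such that $|f_j|\leq q$, $f_j(Je_j)\neq0$ and $f_j(Je_i)=0$ for $i\neq j$.
\end{lemS}

If $G$ is compact, $T_g=I$ satisfies all requirements. Otherwise some $N_n$ is non-trivial, and after discarding finitely many terms we may assume that $N_1$ is. For the last assertion of the theorem we take $\F=\C$, $N_n=G$ and $\theta={\rm id}$. In all other cases $\F=\R$.

Rescale $J$ so that $q(Ju)\leq\|u\|$ for $u\in\ell_1$, and carry out the construction of Section~2 with $\delta_j=2^{-j}|f_j(Je_j)|$. Let $\mathcal B$ be the Banach space of linear maps $B:X\to\ell_1$ for which $\|B\|_{\mathcal B}=\sup\{\|Bx\|:q(x)\leq1\}$ is finite. Such maps are continuous. For $A\in\nn_n$ put
\begin{equation}\label{BA}
B_Ax=\sum_{j=1}^\infty\frac{f_j(x)}{f_j(Je_j)}\,Ae_j.
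\end{equation}
By Proposition~\ref{model}(a), the $j$-th term has norm at most $2^{-j}b_n|A|q(x)$. So $\|B_A\|_{\mathcal B}\leq b_n|A|$. The operator $B_AJ\in L(\ell_1)$ has norm at most $b_n|A|$ and agrees with $A$ on $V$. Consequently
$$
E_A=\sum_{m=1}^\infty\frac{(B_AJ)^{m-1}B_A}{m!}
$$
is an everywhere convergent power series in $A\in\nn_n$ with values in $\mathcal B$. For $g\in G$ let $A(g)=\log\theta(g)$ and define
$$
\pi_g=e^{B_{A(g)}J}\in L(\ell_1),\qquad T_g=I+JE_{A(g)}\in L(X).
$$
Then $T_gJ=J\pi_g$. By (\ref{lower}), $\pi_g$ extends the action of $g$ on $V$, so $\{\pi_g\}_{g\in G}$ is an operator group. Since $J$ has dense range, so is $\{T_g\}_{g\in G}$.

The map $g\mapsto E_{A(g)}\in\mathcal B$ is continuous on each of the open subgroups $G_n$, and hence on $G$. Therefore $T_gx\to T_hx$ as $g\to h$ uniformly on $\{x:q(x)\leq1\}$, which is uniform continuity. If $X$ is a Banach space, then (\ref{BA}) shows that $B_A$ is nuclear, and so is $T_g-I$, which factors through $B_{A(g)}$. Next,
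$$
f(T_gx)=f(x)+f(JE_{A(g)}x)
$$
is, on $G_n$, a convergent power series in $A(g)\in\nn_n$. Continuous homomorphisms of Lie groups are real-analytic, and $g\mapsto A(g)$ is holomorphic when $\F=\C$. This proves both statements about analyticity.

Let $U_1,\dots,U_r\subseteq X$ be non-empty and open. Each $J^{-1}(U_i)$ is a non-empty open subset of $\ell_1$, so it contains a ball centered at a point of $V$. Proposition~\ref{model}(b) gives a compact set $C$ such that, if $g_ig_j^{-1}\notin C$ for $i\neq j$, some $u\in V$ satisfies $T_{g_i}Ju=J\pi_{g_i}u\in U_i$ for all $i$. Thus $\{T_g\}_{g\in G}$ is mixing of all orders.

Finally, let $g_{i,k}\to\infty$ and $g_{i,k}g_{j,k}^{-1}\to\infty$ for $i\neq j$, where $1\leq i,j\leq r$. Apply Proposition~\ref{model}(b) to the tuples $(1,g_{1,k},\dots,g_{r,k})$. It shows that for every non-empty open $O\subseteq\ell_1^r$, the open set
$$
\{u\in\ell_1:(\pi_{g_{1,k}}u,\dots,\pi_{g_{r,k}}u)\in O\ \text{for some }k\}
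$$
is dense. Let $O$ run through a countable base. By Baire's theorem, some $u$ belongs to all these sets. Since $J$ is continuous with dense range, the tuples $(T_{g_{1,k}}Ju,\dots,T_{g_{r,k}}Ju)$ are dense in $X^r$. This proves Theorem~\ref{main}. \qed

\section{Groups without mixing actions}

In this section $Z$ is an infinite dimensional complex Banach space, $\mathcal K$ is the ideal of its compact operators, and $\sigma$ and $\rho$ denote the spectrum and the spectral radius. For $F\subseteq L(Z)$, $F^n$ is the set of products of $n$ elements of $F$.

We quote three results. The first is the Berger--Wang formula as extended by Shulman and Turovskii \cite{st1,st2}. The second is a classical theorem of P\'olya, see \cite[Chapter~10]{boas}. The third is Ransford's three circles lemma \cite{ran}.

\begin{thmBW}
If $F$ is a non-empty finite subset of $\C I+\mathcal K$, then
$$
\lim_{n\to\infty}\max_{B\in F^n}\|B\|^{1/n}=\limsup_{n\to\infty}\max_{B\in F^n}\rho(B)^{1/n}.
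$$
\end{thmBW}

\begin{thmP}
An entire function of exponential type zero which is bounded on $\Z$ is constant.
\end{thmP}

\begin{lemR}
If $P$ is a polynomial with coefficients in $L(Z)$ and $t>1$, then
$$
\rho(P(1))^2\leq\sup_{|z|=t}\rho(P(z))\,\sup_{|z|=1/t}\rho(P(z)).
$$
\end{lemR}

\subsection{Unipotent groups of operators}

If $\sigma(a)=\{1\}$, then $A=\log a$ is quasinilpotent, and so $z\mapsto e^{zA}$ has exponential type zero. The next lemma is a version of Kolchin's theorem. Shulman and Turovskii \cite{st1} combined Theorem~BW with subharmonicity to treat Lie algebras of compact quasinilpotent operators. Our groups may be discrete, so we use Theorem~P together with the argument of Aupetit \cite{aup} and Ransford \cite{ran} for the uniqueness of norm theorem.

\begin{lemma}\label{kol}
Let $\Gamma\subseteq I+\mathcal K$ be a group of operators with $\sigma(a)=\{1\}$ for all $a\in\Gamma$. Then the closed linear span $\RR$ of $\{a-I:a\in\Gamma\}$ is an algebra of compact quasinilpotent operators.
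\end{lemma}

\begin{proof}
The identity $(a-I)(b-I)=(ab-I)-(a-I)-(b-I)$ shows that $\RR$ is an algebra. The spectral radius is continuous on $\mathcal K$, so it suffices to prove that $\rho(B)=0$ for $B\in\spann\{a-I:a\in\Gamma\}$.

For a finitely supported $\xi:\Gamma\to\C$ put $\widehat\xi=\sum_a\xi(a)a$. If $F$ is the support of $\xi$, then $\|\widehat\xi^{\,n}\|\leq\|\xi\|_1^n\max_{b\in F^n}\|b\|$. All elements of $F^n$ have spectral radius $1$, so Theorem~BW gives
\begin{equation}\label{l1}
\rho(\widehat\xi\,)\leq\|\xi\|_1.
\end{equation}

Consider a continuous functional $(\phi,\psi)$ on $\ell_1(\Gamma)\times L(Z)$ which vanishes on all pairs $(\xi,\widehat\xi\,)$. Then $\psi=-\phi$ on $\Gamma$, so $\psi$ is bounded on $\Gamma$. For $a\in\Gamma$, Theorem~P applied to $z\mapsto\psi(e^{z\log a})$ gives $\psi(a-I)=0$. Hence $\psi(B)=0$. By the Hahn--Banach theorem, there are finitely supported $\xi_k$ with $\|\xi_k\|_1\to0$ and $\widehat\xi_k\to B$.

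Write $B=\widehat\eta$ and let $P_k(z)=B+(z-1)\widehat\xi_k$. We apply Lemma~R, estimating $\rho(P_k(z))$ by (\ref{l1}) on the large circle and by the operator norm on the small one:
$$
\rho(B)^2\leq\bigl(\|\eta\|_1+(t+1)\|\xi_k\|_1\bigr)\bigl(\|B-\widehat\xi_k\|+t^{-1}\|\widehat\xi_k\|\bigr).
$$
Letting $k\to\infty$ gives $\rho(B)^2\leq t^{-1}\|\eta\|_1\|B\|$ for every $t>1$. So $\rho(B)=0$.
\end{proof}

By the holomorphic functional calculus, $\exp:\RR\to I+\RR$ is a homeomorphism with inverse $\log$. Let $\nn\subseteq\RR$ be a finite dimensional nilpotent real Lie algebra. The Baker--Campbell--Hausdorff series on $\nn$ is a polynomial $A*B$. The equality $e^Ae^B=e^{A*B}$ holds for small $A,B\in\nn$, and so for all $A,B\in\nn$ by analyticity. Thus $\exp\nn$, with the norm topology, is a simply connected nilpotent Lie group.

\begin{lemma}\label{nilp}
Let $\Gamma$ and $\RR$ be as in Lemma~$\ref{kol}$, and suppose that $\Gamma$ is locally compact in the norm topology. Then every compact set $C\subseteq\Gamma$ lies in $\exp\nn$ for some finite dimensional nilpotent real Lie algebra $\nn\subseteq\RR$.
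\end{lemma}

\begin{proof}
If $\|a-I\|\leq\frac12$, then $\|a^2-I\|\geq\frac32\|a-I\|$. So $\Gamma$ has no small subgroups. A locally compact group with this property is a Lie group \cite{mz}. The Lie algebra of $\Gamma$ is identified with
$$
\hh=\{A\in L(Z):e^{tA}\in\Gamma\ \text{for all }t\in\R\}\subseteq\RR.
$$
The identity component $\Gamma_0$ is open, normal and generated by $\exp\hh$. We write $(a,b)=aba^{-1}b^{-1}$.

For $a\in\Gamma$, the map $\Ad a:B\mapsto aBa^{-1}$ on $L(Z)$ is a product of two commuting operators with spectrum $\{1\}$. Hence $\Ad a-{\rm id}$ is quasinilpotent, and its restriction to the finite dimensional invariant space $\hh$ is nilpotent. By Kolchin's theorem on groups of unipotent matrices, there are subspaces $\hh=\hh_0\supseteq\dots\supseteq\hh_d=\{0\}$ with $(\Ad a-{\rm id})\hh_i\subseteq\hh_{i+1}$ for all $a\in\Gamma$. Differentiation gives $[\hh,\hh_i]\subseteq\hh_{i+1}$. Therefore $\hh$ is nilpotent, each $\exp\hh_i$ is a group, $\Gamma_0=\exp\hh$, and
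\begin{equation}\label{flag}
(a,e^A)=e^{(\Ad a)A}e^{-A}\in\exp\hh_{i+1}\qquad\text{for }a\in\Gamma,\ A\in\hh_i.
\end{equation}

Choose a non-empty finite set $F\subseteq\Gamma$ such that $C\subseteq F\Gamma_0$ and $\log F$ contains a basis of $\hh$. We show by Zassenhaus's commutator argument that the group $\Lambda$ generated by $F$ is nilpotent. The set $H=\{a-I:a\in F\}$ lies in $\RR$, so $\max_{B\in H^n}\|B\|^{1/n}\to0$ by Theorem~BW. Hence
$$
\|x\|_*=\sup_{n\geq0}\ \max_{B\in H^n}8^n\|Bx\|\qquad(H^0=\{I\})
$$
is an equivalent norm on $Z$, in which $\|a-I\|_*\leq\frac18$ for $a\in F$. If $\|a-I\|_*\leq\frac18$ and $\|b-I\|_*\leq\frac18$, then the identity
\begin{equation}\label{comm}
(a,b)-I=[a-I,b-I]\,a^{-1}b^{-1}
\end{equation}
gives $\|(a,b)-I\|_*\leq2\cdot\frac18\cdot\bigl(\frac87\bigr)^2\|b-I\|_*\leq\frac12\|b-I\|_*$. Since $\Gamma_0$ is open, for large $s$ all commutators $(a_1,(a_2,\dots,(a_{s-1},a_s)\dots))$ with $a_i\in F$ belong to $\Gamma_0$. So the image of $\Lambda$ in $\Gamma/\Gamma_0$ is nilpotent. In other words, some term of the lower central series of $\Lambda$ lies in $\exp\hh_0$. By (\ref{flag}), $\Lambda$ is nilpotent.

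Now let $s\geq2$ exceed the nilpotency class of $\Lambda$, and let $A_1,\dots,A_s\in\log F$. The entire function
$$
\Phi(z_1,\dots,z_s)=\bigl(e^{z_1A_1},\bigl(e^{z_2A_2},\dots,(e^{z_{s-1}A_{s-1}},e^{z_sA_s})\dots\bigr)\bigr)
$$
has exponential type zero in each variable and equals $I$ on $\Z^s$. Composing with functionals and applying Theorem~P to one variable at a time, we get $\Phi\equiv I$. By (\ref{comm}) and induction, the coefficient of $z_1\cdots z_s$ in $\Phi$ is $[A_1,[A_2,\dots,[A_{s-1},A_s]\dots]]$. So all these brackets vanish, and the real Lie algebra $\nn$ generated by $\log F$ is nilpotent and finite dimensional. The group $\exp\nn$ contains $F$ and $\Gamma_0$, and hence contains $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{conv}}

Compact groups belong to $\NN$, so let $G$ be non-compact. If $\K=\C$, put $Z=X$. If $\K=\R$, let $Z$ be the complexification of $X$. The complexified operators $T_g\oplus T_g$ again satisfy the hypotheses, and we keep the notation $T_g$ for them. Since $T_g$ is invertible and $Z$ is infinite dimensional, there is a unique representation
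$$
T_g=\chi(g)S_g,\qquad\chi(g)\in\C\setminus\{0\},\quad S_g\in I+\mathcal K.
$$
Both $\chi$ and $g\mapsto S_g$ are homomorphisms.

\begin{lemma}\label{proper}
The map $g\mapsto S_g$ is norm continuous, and for each $c>0$ the set $\Omega_c=\{g\in G:\|S_g\|\leq c,\ \|S_g^{-1}\|\leq c\}$ is compact.
\end{lemma}

\begin{proof}
Let $0<\epsilon\leq\frac12$. By strong continuity, the set $F_\epsilon=\{g:\|T_g-I\|\leq\epsilon\}$ is closed. As $Z'$ is separable, so is $\mathcal K$, and hence so is $\{T_g:g\in G\}$. Therefore countably many left translates of $F_\epsilon$ cover $G$. By Baire's theorem $F_\epsilon$ has an interior point, so $F_\epsilon^{-1}F_\epsilon$ is a neighborhood of $1$. It is contained in $F_{4\epsilon}$. Thus $g\mapsto T_g$ is norm continuous. Since $|\lambda|\leq\|\lambda I+K\|$ for $K\in\mathcal K$, the maps $\chi$ and $g\mapsto S_g$ are continuous too.

Apply mixing to the sets $\{x:\|x\|<1\}$ and $\{x:\|x\|>c\}$, in both orders. Outside a compact set we get $\|S_g\|\,\|S_g^{-1}\|=\|T_g\|\,\|T_g^{-1}\|>c^2$. So the closed set $\Omega_c$ is compact.
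\end{proof}

Every compact subset of $G$ lies in some $\Omega_c$. Hence every subset of $G$ which is not relatively compact contains a sequence tending to infinity.

\begin{lemma}\label{unip}
$\sigma(S_h)=\{1\}$ for every $h\in G$.
\end{lemma}

\begin{proof}
By mixing, if $g_k\to\infty$ and $x,y\in Z$, there are $x_k\to x$ with $T_{g_k}x_k\to y$. We draw two consequences.

\smallskip
(i) {\it If $g_k\to\infty$ and $f\in Z'\setminus\{0\}$, then $u_k=T_{g_k}'f/\|T_{g_k}'f\|$ has no norm convergent subsequence.}

Otherwise we may assume that $u_k\to u$, where $\|u\|=1$. With $t_k=\|T_{g_k}'f\|$ we have $f(T_{g_k}x_k)=t_ku_k(x_k)$ for any $x_k\in Z$. Choosing $x_k\to0$ with $T_{g_k}x_k\to y$, where $f(y)=1$, we get $t_k\to\infty$. Choosing $x_k\to x$, where $u(x)=1$, with $T_{g_k}x_k\to0$, we get $t_k\to0$. This is absurd.

\smallskip
(ii) {\it For each $m$, the set $\{g:\rk(S_g-I)\leq m\}$ is relatively compact.}

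Otherwise it contains a sequence $g_k\to\infty$. Take linearly independent vectors $x_0,\dots,x_m$, $y_0,\dots,y_m$, and take $x_{i,k}\to x_i$ with $T_{g_k}x_{i,k}\to y_i$. By the rank bound, there are unit vectors $a_k\in\C^{m+1}$ such that $S_{g_k}$ fixes $z_k=\sum_ia_{i,k}x_{i,k}$. We may assume that $a_k\to a$. The vectors $z_k$ and $T_{g_k}z_k=\chi(g_k)z_k$ are linearly dependent, while their limits $\sum_ia_ix_i$ and $\sum_ia_iy_i$ are independent. This is impossible.

\smallskip
Now suppose that $\lambda\in\sigma(S_h)$ and $\lambda\neq1$. As $S_h-I$ is compact, $S_h'f=\lambda f$ for some non-zero $f\in Z'$. All the functionals $T_{h^n}'f$, $n\in\Z$, are multiples of $f$. By (i), the closure $L$ of $\{h^n:n\in\Z\}$ is a compact group. Let $Q=\int_LS_g\,dg$, with respect to the normalized Haar measure. Then $Q\in I+\mathcal K$, so its range has finite codimension. Since $(S_h-I)Q=0$, the operator $S_h-I$ has finite rank.

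Take any sequence $g_k\to\infty$ and put $h_k=g_k^{-1}hg_k$. The operators $S_{h_k}-I$ all have the same finite rank. By (ii) and Lemma~\ref{proper}, we may assume that $S_{h_k}\to I+K$ in norm, where $K\in\mathcal K$. From $T_{g_k}S_{h_k}=S_hT_{g_k}$ we see that the unit vectors $u_k$ of (i) satisfy $S_{h_k}'u_k=\lambda u_k$. Hence $(\lambda-1)u_k-K'u_k\to0$. Since $K'$ is compact and $\lambda\neq1$, the sequence $u_k$ has a convergent subsequence, contrary to (i).
\end{proof}

We can now finish the proof. By Lemma~\ref{unip}, the group $\Gamma=\{S_g:g\in G\}$ satisfies the hypotheses of Lemma~\ref{kol}. It is locally compact, because $\{S_g:g\in\Omega_2\}$ is a compact neighborhood of $I$ in $\Gamma$. Let $\nn_n$ be the real Lie algebra generated by $\{\log S_g:g\in\Omega_{n+1}\}$. By Lemma~\ref{nilp}, $\nn_n$ is finite dimensional and nilpotent. So the groups $N_n=\exp\nn_n$ form a tower, and $\theta(g)=S_g$ maps $G$ into their union. The subgroup $G_n=\theta^{-1}(N_n)$ contains the neighborhood $\Omega_{n+1}$ of $1$ and is therefore open. By Lemma~\ref{proper}, $\theta:G_n\to N_n$ is continuous. It is proper, since the preimage of a compact subset of $N_n$ is a closed subset of some $\Omega_c$. Thus $G\in\NN$. \qed

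\section{Examples, remarks and questions}

\begin{proof}[Proof of Proposition~$\ref{class}$]
(1) If $G\in\NN$, a compact generating set lies in one of the increasing open subgroups $G_n$, so $G=G_n$. A continuous proper homomorphism $G\to N_n$ has a compact kernel $K$ and induces an isomorphism of $G/K$ onto a closed subgroup. For the converse use a constant tower.

(2) Connected locally compact groups are compactly generated, and closed connected subgroups of simply connected nilpotent Lie groups are simply connected. So (1) applies.

(3) Necessity follows from (1). Conversely, the torsion subgroup of a finitely generated nilpotent group is finite, so after enlarging $K$ we may assume that $G/K$ is torsion-free. By Malcev's theorem \cite[Chapter~II]{rag}, $G/K$ is then a lattice in a simply connected nilpotent Lie group.

(4) Let $G\in\NN$. The kernel of $\theta$ is finite, hence trivial. So $G_n$ is isomorphic to a discrete subgroup of $N_n$, and such subgroups are finitely generated \cite[Chapter~II]{rag}. If $\theta(g)^m\in N_n$ with $m\in\N$, then $\log\theta(g)\in\nn_n$ and $g\in G_n$. Thus $G_1$ and all $G_{n+1}/G_n$ are free abelian of finite rank, and $G$ is isomorphic to their direct sum. For the converse use the inclusions $\Z^n\subseteq\R^n$.
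\end{proof}

\begin{example}
Let $UT_n(R)$ be the group of upper unitriangular $n\times n$ matrices over a ring $R$. Theorem~\ref{main} applies to $UT_n(\R)$, $UT_n(\C)$ and $UT_n(\Z)$, and in particular to the Heisenberg groups obtained for $n=3$. The tower $N_n=UT_n(\R)$ shows that it also applies to the discrete group $\bigcup_nUT_n(\Z)$, which is not solvable.
\end{example}

\begin{example}
By Proposition~\ref{class}, none of the following groups is in $\NN$: the non-abelian free groups of finite rank, the infinite dihedral group, the discrete group $\Q$, the group $SL_2(\R)$, and the group of maps $x\mapsto ax+b$ of $\R$ with $a>0$. So none of them has a mixing strongly continuous representation on $X_{\rm AH}$. The dihedral group shows that $\NN$ is not closed under finite extensions.

The obstruction depends on the space. If $G$ is any finitely generated group with word length $|\cdot|$, the left translations $T_g$ on the weighted Hilbert space $\ell_2(G,2^{-|g|})$ form a mixing group. Indeed, for finitely supported $u$ and $v$ we have $u+T_g^{-1}v\to u$ and $T_g(u+T_g^{-1}v)\to v$ as $g\to\infty$.
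\end{example}

\begin{remark}
Let $G$ be a simply connected nilpotent Lie group and let $\{T_g\}_{g\in G}$ be given by Theorem~\ref{main}. For distinct $A$ and $B$ in the Lie algebra, $\log(\exp(tA)\exp(-tB))=t(A-B)+O(t^2)$ is a non-constant polynomial in $t$, so it tends to infinity with $t$. Hence, for any distinct non-zero $A_1,\dots,A_r$ and any non-empty open sets $U_0,\dots,U_r$,
$$
U_0\cap T_{\exp tA_1}^{-1}(U_1)\cap\dots\cap T_{\exp tA_r}^{-1}(U_r)\neq\varnothing\qquad\text{for all large }t.
$$
That is, every finite family of distinct non-trivial one-parameter subgroups is disjoint mixing in the sense of \cite{bmps}.
\end{remark}

\begin{remark}
Let $G$ be a non-trivial simply connected nilpotent Lie group. A separable infinite dimensional Fr\'echet space carries a mixing strongly continuous operator group $\{T_g\}_{g\in G}$ if and only if it is not isomorphic to $\omega$. One direction is Theorem~\ref{main}. For the other, restrict to a one-parameter subgroup: by \cite[Theorem~1.6]{shk}, $\omega$ has no hypercyclic strongly continuous one-parameter semigroup.
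\end{remark}

Hypercyclicity alone is much less restrictive than mixing. Any group which maps continuously onto a non-compact group from $\NN$, for instance a free group of rank two, has a representation with a dense orbit on every $X\in\M$.

\begin{question}
Which locally compact groups have a strongly continuous representation with a dense orbit on every separable infinite dimensional Banach space?
\end{question}

\end{document}
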